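\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[A Berry--Esseen theorem for random conjugacy classes]
{A Berry--Esseen theorem for random conjugacy classes in coarse negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a central limit theorem, with the optimal error term $O(n^{-1/2})$, for the translation length of a random conjugacy class in a hyperbolic group. The generating set is arbitrary, and the group may act nonelementarily on any geodesic Gromov hyperbolic space. No properness, curvature bound or H\"older regularity is needed.
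\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nonelementary hyperbolic group, possibly with torsion, and let $S$ be any finite symmetric generating set. Write $|g|$ for word length, $S_n$ for the sphere of radius $n$, and $\lambda=\lim (\#S_n)^{1/n}$. The length $\Vert\gamma\Vert$ of a conjugacy class $\gamma$ is the least word length of one of its elements, and $\cF_n$ is the set of classes of length $n$.

Suppose that $G$ acts by isometries on a geodesic Gromov hyperbolic space $X$ with base point $o$, and let $\tau(g)=\lim d(o,g^ko)/k$. This depends only on the conjugacy class of $g$. When $X/G$ is a hyperbolic manifold, it is the length of the corresponding closed geodesic, if there is one. The action is \emph{nonelementary} if it has two independent loxodromic elements. We call it \emph{nondegenerate} if there is no constant $c$ for which $d(o,go)-c|g|$ is bounded on $G$. Let $\Phi$ be the standard normal distribution function. Our main result is the following.

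\begin{theorem}\label{T:main}
Suppose that the action is nonelementary and nondegenerate. There are $L,\sigma,C>0$ such that for all $n\ge1$ and $x\in\R$,
\begin{equation}\label{E:count}
\left|\#\left\{\gamma\in\cF_n \ :\ \frac{\tau(\gamma)-nL}{\sigma\sqrt n}\le x\right\}-\Phi(x)\,\#\cF_n\right|\le \frac{C\lambda^n}{n^{3/2}}.
\end{equation}
Moreover,
\begin{equation}\label{E:BE}
\sup_{x\in\R}\left|\mu_n\left(\gamma\ :\ \frac{\tau(\gamma)-nL}{\sigma\sqrt n}\le x\right)-\Phi(x)\right|=O\left(\frac1{\sqrt n}\right)
\end{equation}
as $n\to\infty$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu_n$ is uniform on the conjugacy classes of length at most $n$;
\item[(b)] $\mu_n$ is uniform on $\cF_n$, and $n$ runs over the multiples of a certain integer $p=p(G,S)$. For the standard generators of a free group or of a closed orientable surface group, one can take $p=1$.
\end{enumerate}
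\end{theorem}

The rate in \eqref{E:BE} cannot be improved in general. Indeed, if $X$ is a simplicial tree then half of the distribution of $\tau$ is carried by $O(\sqrt n)$ integers, so it has an atom of mass at least $c/\sqrt n$. The period in (b) is also needed: the group $\Z/2*\Z/3$, generated by its two factors, has no class of odd length greater than $1$.

Gekhtman--Taylor--Tiozzo \cite{GTT1} proved convergence to the Gaussian, without a rate, for compact hyperbolic surfaces with standard generators. This confirmed a conjecture of Chas--Li--Maskit \cite{CLM}. Later work has gone in two directions.

The first gives error terms when the observable is regular enough for spectral methods. Cantrell--Pollicott \cite{CP1} obtained a Berry--Esseen term for closed geodesics on closed negatively curved surfaces, using the Bowen--Series coding. Cantrell \cite{Can} obtained one for the displacement of a random element of $S_n$ under a convex cocompact action on a $\mathrm{CAT}(-1)$ space; see also \cite{CS} for linear representations.

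The second direction removes the regularity and loses the rate. In \cite{GTT2}, Gekhtman--Taylor--Tiozzo proved a central limit theorem for all nonelementary actions on hyperbolic spaces, sampling elements of $S_n$ rather than conjugacy classes. Carrasco--Rodriguez Hertz \cite{CRH} treat arbitrary quasimorphisms, again with no speed of convergence.

Theorem \ref{T:main} has the rate of the first group of results, allows all the actions of \cite{GTT2}, and counts conjugacy classes. To our knowledge, the rate is new in this generality even for spheres (see Theorem \ref{T:general}), and for conjugacy classes so is the convergence itself. A related question about conjugacy classes, ordered by a strongly hyperbolic metric instead of a word metric, is raised in \cite{CP2}; we do not address it.

By \cite[Section 1]{GTT2}, nondegeneracy is automatic for nonelementary actions which are not proper. It also holds, for every $S$, for hyperbolic surfaces of finite type and for hyperbolic $3$--manifolds with finitely generated, not virtually abelian fundamental group and no rank two cusps. Thus the theorem applies to closed geodesics on cusped surfaces and in geometrically infinite $3$--manifolds.

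The main difficulty is that displacement is additive only up to an error of order one. Cutting a path dyadically produces such an error at each of $\log n$ scales, and adding them up loses a factor $\log n$. We show that the relevant parts of these errors are summable over the scales (Proposition \ref{P:sum}). Otherwise, by choosing a cut point greedily one scale at a time, we could make the error at that point too large. The argument is in the spirit of Sidon's theorem on bounded lacunary series. The other ingredients are a deviation estimate from \cite{BMSS}, Esseen's inequalities, and an automaton which keeps track of the number of shortest representatives of a conjugacy class.

\section{Preliminaries}

The letters $C,c$ denote positive constants which depend only on the fixed data and may change from line to line.

\subsection*{Hyperbolic geometry}
Let $(x,y)_w$ denote the Gromov product. Fix $\delta\ge1$ so that triangles in $X$ are $\delta$--slim, $(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta$, and $0\le d(w,[x,y])-(x,y)_w\le\delta$. Constants in $O(\delta)$ are universal. The inequality for Gromov products gives
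\begin{equation}\label{E:stable}
\min\{(x,x')_w,(y,y')_w\}>(x,y)_w+2\delta\quad\Longrightarrow\quad |(x',y')_w-(x,y)_w|\le2\delta .
\end{equation}
It is equivalent to saying that the two largest of the three sums of opposite distances in a quadruple differ by at most $2\delta$. Hence
\begin{equation}\label{E:four}
(x,q)_p+(p,z)_q<d(p,q)-\delta\quad\Longrightarrow\quad |d(x,z)-d(x,q)-d(p,z)+d(p,q)|\le2\delta,
\end{equation}
since the hypothesis says that $d(x,q)+d(p,z)>d(x,p)+d(q,z)+2\delta$. Finally, by \cite[Proposition 5.8]{MT},
\begin{equation}\label{E:tau}
\tau(g)=d(o,go)-2(go,g^{-1}o)_o+O(\delta)
\end{equation}
whenever $d(o,go)-2(go,g^{-1}o)_o$ exceeds a constant depending only on $\delta$.

\begin{lemma}\label{L:polygon}
Given $\epsilon,B>0$, the following holds for all large enough $k$. Let $A\subseteq X$, and let $p_k,\dots,p_n\in X$ satisfy $d(p_j,p_{j+1})\le B$ and $d(p_j,A)\ge\epsilon j$. Then $d([p_k,p_n],A)\ge 3\epsilon k/4$.
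\end{lemma}

\begin{proof}
Assume $n>k$ and put $k_i=\min\{2^ik,n\}$. By slimness, any $q\in[p_k,p_n]$ is within $(i+1)\delta$ of $[p_{k_i},p_{k_{i+1}}]$ for some $i\ge0$ with $k_i<n$. Bisecting the range of indices repeatedly, we find $j\ge2^ik$ with $d(q,p_j)\le(2i+2+\log_2k)\delta+B$. For large $k$ this is at most $\epsilon2^ik/4$ for every $i$.
\end{proof}

\subsection*{Esseen's inequalities}
Let $Z$ be a real random variable with characteristic function $\varphi$, let $t_0>0$, and put $Q(Z)=\sup_x\PP(x\le Z\le x+1/t_0)$. There is a universal $C_0$ such that
\begin{equation}\label{E:conc}
Q(Z)\le\frac{C_0}{t_0}\int_{-t_0}^{t_0}|\varphi(t)|\,dt,\qquad \int_{-t_0}^{t_0}|\varphi(t)|^2\,dt\le C_0t_0\,Q(Z),
\end{equation}
and, for every $s>0$,
\begin{equation}\label{E:smooth}
\sup_x|\PP(Z\le x)-\Phi(x/s)|\le C_0\int_{-t_0}^{t_0}\frac{|\varphi(t)-e^{-s^2t^2/2}|}{|t|}\,dt+\frac{C_0}{st_0}.
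\end{equation}
See \cite[Chapters 1 and 5]{Pet}. The second inequality in \eqref{E:conc} follows from the identity $\int(1-|t|/2t_0)_+|\varphi|^2dt=2t_0\,\E[\sin^2(t_0Z')/(t_0Z')^2]$, where $Z'$ is the difference of two independent copies of $Z$, together with $Q(Z')\le Q(Z)$.

\section{Gaussian approximation for almost additive functions}

There is no geometry in this section. Let $(\xi_i)_{i\in\Z}$ be independent, identically distributed letters from a finite alphabet, each letter having positive probability. For a function $Z$ of these letters, $T^jZ$ is obtained by replacing every $\xi_i$ by $\xi_{i+j}$. Let $\E_{a,b}$ be the conditional expectation given $(\xi_i)_{a\le i<b}$. The product of two such operators is the one associated to the intersection of the intervals. To measure how well $Z$ is localized at scale $2^k$, we set
\[
[Z]_k=\max\Big\{\Vert Z\Vert_2,\ \sup_{s\ge0}\,2^{s/4}\,\Vert Z-\E_{-2^{k+s},2^{k+s}}Z\Vert_2\Big\},
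\]
where $k,s$ are nonnegative integers.

If $f$ is a real function on finite words which vanishes on the empty word, we write $f(a,b)=f(\xi_a\cdots\xi_{b-1})$. Say that $f$ is \emph{almost additive} if there is a random variable $Y$, with finite moments of all orders and $[Y]_0<\infty$, such that
\[
|f(a,b)-f(a,0)-f(0,b)|\le Y\qquad\text{for all }a\le0\le b.
\]
Almost additivity was used to prove central limit theorems for random walks by Mathieu--Sisto \cite{MS}. We need the following sharp form.

\begin{theorem}\label{T:char}
If $f$ is almost additive, there are $L\in\R$, $\sigma\ge0$ and $K>0$ such that for all $n\ge1$ and $t\in\R$,
\[
|\E f(0,n)-nL|\le K,\qquad \big|\E e^{it(f(0,n)-nL)}-e^{-\sigma^2nt^2/2}\big|\le K|t| .
\]
\end{theorem}

\subsection*{A martingale representative}
We first replace $f$ by a function which is a martingale in both endpoints. This is modelled on the biharmonic representatives of quasimorphisms used by Bj\"orklund--Hartnick \cite{BjH}. Put $Y^*=Y+\E_{-\infty,0}Y+\E_{0,\infty}Y+\E Y$. Then $Y^*$ has all moments, and $[Y^*]_0\le4[Y]_0$.

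\begin{lemma}\label{L:harmonic}
There is a function $g$ on words, vanishing on the empty word, such that:
\begin{enumerate}
\item $\E_{a',b'}\,g(a,b)=g(a',b')$ for $a\le a'\le b'\le b$; in particular $\E g(a,b)=0$;
\item $\sup_{a\le b}\Vert g(a,b)-f(a,b)+\E f(a,b)\Vert_p<\infty$ for every $p<\infty$;
\item for $a\le0\le b$, the defect $\zeta(a,b)=g(a,b)-g(a,0)-g(0,b)$ satisfies $|\zeta(a,b)|\le\E_{a,b}Y^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
g_N(a,b)=\frac1N\sum_{s\in\Z}(\E_{a,b}-\E)f(s,s+N).
\]
This is a function of the word $\xi_a\cdots\xi_{b-1}$ alone, and it satisfies (1). Only intervals $[s,s+N)$ which meet $[a,b)$ contribute. If the intersection is $[a',b')$, then cutting at $a'$ and $b'$ shows that the corresponding term is within $4\Vert Y\Vert_p$ of $f(a',b')-\E f(a',b')$ in $L^p$. For large $N$, the intersection is all of $[a,b)$ for $N-(b-a)+1$ terms, and there are at most $2(b-a)$ others. So $g_N$ is bounded on each word, and a subsequence converges pointwise to a function $g$ satisfying (1) and (2).

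The operator $\Pi=\E_{a,b}-\E_{a,0}-\E_{0,b}+\E$ kills all functions of $(\xi_i)_{i<0}$ and all functions of $(\xi_i)_{i\ge0}$. Hence the defect of $g_N$ equals
\[
\frac1N\sum_{-N<s<0}\Pi\big(f(s,s+N)-f(s,0)-f(0,s+N)\big),
\]
which is at most $\E_{a,b}Y^*$ in absolute value.
\end{proof}

By (1) and (3), $g(0,n)$ is a martingale with increments bounded in every $L^p$. Burkholder's inequality gives
\begin{equation}\label{E:burk}
\Vert g(0,n)\Vert_p\le C_p\sqrt n .
\end{equation}
For $i<j$ let
\[
H(i,j)=g(i,j+1)-g(i+1,j+1)-g(i,j)+g(i+1,j).
\]
This depends on $\xi_i,\dots,\xi_j$, and its average over $\xi_i$ alone, or over $\xi_j$ alone, is zero. Thus the $H(i,j)$ are pairwise orthogonal, as in the Hoeffding decomposition. Telescoping gives $\zeta(a,b)=\sum_{a\le i<0\le j<b}H(i,j)$. By (3), the series
\[
\zeta=\sum_{i<0\le j}H(i,j)
\]
converges in $L^2$, and $|\zeta|\le Y^*$. Let $\varepsilon_k$ be the norm of the part of this series with $2^k\le j-i<2^{k+1}$, so that
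\[
\varepsilon_k^2=\sum_{2^k\le l<2^{k+1}}l\,\Vert H(0,l)\Vert_2^2 .
\]

\subsection*{Summability over scales}
Orthogonality gives $\sum\varepsilon_k^2<\infty$. The pointwise bound on $\zeta$ gives more.

\begin{proposition}\label{P:sum}
We have $\sum_{k\ge0}\varepsilon_k<\infty$.
\end{proposition}

The greedy choice of a cut point is encoded as follows. Fix an integer $\rho\ge2$, and put $R=2^\rho$, $M=R^{63}$ and $D=64\rho$. For $Z\in L^2$ define
\[
\cM_kZ=\max_{0\le q<R}\ \frac1M\sum_{0\le t<M}T^{(qM+t)2^k}Z,\qquad
\Lambda_k(Z)=\lim_{j\to\infty}\E\big[\cM_{k+jD}\cdots\cM_{k+D}\cM_kZ\big].
\]
Since $\E\cM_kZ\ge\E Z$, the limit is nondecreasing, and $\Lambda_k(Z)\in[\E Z,\infty]$. The functional $\Lambda_k$ is monotone and subadditive, and
\begin{equation}\label{E:renorm}
\Lambda_k(Z)=\Lambda_{k+D}(\cM_kZ).
\end{equation}
Subadditivity extends to series which converge in $L^2$, because each expectation in the limit is continuous on $L^2$.

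\begin{lemma}\label{L:select}
There is a universal constant $C$, in particular independent of $\rho$, such that $\Lambda_k(Z)\le\E Z+CR^{-2}[Z]_k$.
\end{lemma}

\begin{proof}
Suppose first that $Z$ depends on at most $u2^k$ consecutive letters, where $u\ge1$. Put $Z_0=Z$ and $Z_{j+1}=\cM_{k+jD}Z_j$. Then $Z_j$ depends on at most $u_j2^{k+jD}$ consecutive letters, where $u_j=1+uR^{-64j}$. In each of the $R$ averages defining $Z_{j+1}$, every term is independent of all but at most $3u_j$ terms. Bounding the square of a maximum by the sum of the squares, we get
\[
\Vert Z_{j+1}-\E Z_j\Vert_2\le\kappa_j\Vert Z_j-\E Z_j\Vert_2,\qquad \kappa_j=R^{1/2}\min\{1,(3u_j/M)^{1/2}\}.
\]
The left side bounds both $\E Z_{j+1}-\E Z_j$ and the standard deviation of $Z_{j+1}$. Therefore
\[
\Lambda_k(Z)-\E Z\le\Vert Z\Vert_2\sum_{j\ge0}\kappa_0\cdots\kappa_j .
\]
Let $j_*\ge0$ be least with $uR^{-64j_*}\le R^{32}$. For $j\ge j_*$ we have $\kappa_j\le R^{-2}$. If $j_*=0$, the sum is at most $2R^{-2}$. Otherwise $u\ge R^{32j_*}$ and the sum is at most $3R^{j_*/2}$. In both cases,
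\[
\Lambda_k(Z)\le\E Z+3R^{-2}u^{1/8}\Vert Z\Vert_2 .
\]
A general $Z$ is the sum of $\E_{-2^k,2^k}Z$ and the successive differences of the sequence $\E_{-2^{k+s},2^{k+s}}Z$. The term of index $s\ge0$ has $u=2^{s+1}$ and norm at most $2^{-(s-1)/4}[Z]_k$. Summing over $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sum}]
In this proof, constants without a subscript depend only on $f$, $Y$ and the law of the letters. Set
\[
A_k=2^{-k}\sum_{0\le m<2^k}T^m\zeta,\qquad h_k=A_k-T^{2^k}A_k,\qquad \tilde\varepsilon_k=\sum_{s\ge0}2^{-|s-k|/4}\varepsilon_s .
\]

\emph{Step 1: the size of $h_k$.} We claim that
\begin{equation}\label{E:haar}
\varepsilon_k\le\sqrt6\,\Vert h_k\Vert_2,\qquad [h_k]_k\le C\tilde\varepsilon_k .
\end{equation}
Since $T^m\zeta=\sum_{i<m\le j}H(i,j)$, the coefficient of $H(i,j)$ in $h_k$ is
\[
2^{-k}\Big(\#\big((i,j]\cap[0,2^k)\big)-\#\big((i,j]\cap[2^k,2^{k+1})\big)\Big),
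\]
where the intervals consist of integers. Fix $l=j-i$. If $2^k\le l<2^{k+1}$ and $0\le j<2^k$, the coefficient is $(j+1)2^{-k}$. The squares of these numbers add up to at least $2^k/3\ge l/6$, which proves the first inequality.

For any $l$, the coefficient has absolute value at most $\min\{1,l2^{-k}\}$, and it vanishes unless $i$ or $j$ lies in $[0,2^{k+1})$. So the part of $h_k$ with $2^{s'}\le l<2^{s'+1}$ has norm at most $C2^{-|s'-k|/2}\varepsilon_{s'}$. If $s\ge2$ and $s'\le k+s-2$, this part depends only on the letters in $[-2^{k+s},2^{k+s})$. Summing over the remaining $s'$ proves the second inequality.

\emph{Step 2: the total gain is bounded.} For either sign, define the gain at scale $k$ by
\[
\Delta_k^\pm=\max_{0\le q<R}\big(\pm T^{q2^k}A_k\big)\mp A_{k+\rho}\ \ge0 .
\]
As $A_{k+\rho}$ is the mean of the $T^{q2^k}A_k$, the gain is a function of the differences $T^{q2^k}h_k$, $0\le q\le R-2$. This function vanishes at the origin and is $1$--Lipschitz for the $\ell^1$ norm. Hence $[\Delta^\pm_k]_{k+\rho}\le R[h_k]_k\le CR\tilde\varepsilon_k$. By definition,
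\[
\pm A_{k+D}=\cM_k(\pm A_k)-\Delta^\pm_{k+63\rho}.
\]
Subadditivity, \eqref{E:renorm} and Lemma \ref{L:select} now give
\begin{equation}\label{E:gain}
\E\Delta^\pm_{k+63\rho}\le\Lambda_k(\pm A_k)-\Lambda_{k+D}(\pm A_{k+D})+CR^{-1}\tilde\varepsilon_{k+63\rho}.
\end{equation}
Next, $\pm A_k\le Y_k:=2^{-k}\sum_{0\le m<2^k}T^mY^*$. For $s\ge1$ and $0\le m<2^k$, the translate by $m$ of $[-2^{k+s-1},2^{k+s-1})$ lies in $[-2^{k+s},2^{k+s})$, so $[Y_k]_k\le2[Y^*]_0$. Monotonicity and Lemma \ref{L:select} show that $0\le\Lambda_k(\pm A_k)\le C$. When we sum \eqref{E:gain} over consecutive $k$, the terms involving $\Lambda$ therefore telescope to at most $CD$. For $k<63\rho$ we simply use $\E\Delta_k^\pm\le R^{1/p}\Vert\zeta\Vert_p$. Thus for all $J$ and all $1\le p<\infty$,
\begin{equation}\label{E:total}
\sum_{k\le J}\E(\Delta_k^++\Delta_k^-)\le C_p\,\rho R^{1/p}+CR^{-1}\sum_{k\le J}\tilde\varepsilon_k .
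\end{equation}

\emph{Step 3: the gains control $h_k$.} Let $N_r(Z)$ be the expected maximum of $2^r$ independent copies of $|Z|$. This is a norm, and $N_r(Z)\le2^{r/2}\Vert Z\Vert_2$. If $Z^*$ is the decreasing rearrangement of $|Z|$, then $N_r(Z)\ge(1-e^{-1})Z^*(2^{-r})$. Hence
\begin{equation}\label{E:rearr}
\Vert Z\Vert_2\le\sum_{r\ge1}2^{-r/2}Z^*(2^{-r})\le2\sum_{r\ge1}2^{-r/2}N_r(Z).
\end{equation}
Let $\alpha\ge4$ be an integer. For each $r\ge1$, use Step 2 with $\rho=\alpha r$ and $p=4\alpha$. Put $s=\rho-r-1$ and $h'=\E_{-2^{k+s},2^{k+s}}h_k$. The variables $T^{i2^{k+s+1}}h'$, $0\le i<2^r$, are independent. Also
\[
\max_{0\le i<2^r}|T^{i2^{k+s+1}}h_k|\le\max_{0\le q<R}T^{q2^k}A_k-\min_{0\le q<R}T^{q2^k}A_k=\Delta_k^++\Delta_k^- .
\]
Replacing $h_k$ by $h'$ and back, we obtain
\[
N_r(h_k)\le\E(\Delta_k^++\Delta_k^-)+2\cdot2^{r/2}\Vert h_k-h'\Vert_2\le\E(\Delta_k^++\Delta_k^-)+C2^{(3-\alpha)r/4}\tilde\varepsilon_k .
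\]
Together with \eqref{E:total}, this gives
\[
\sum_{k\le J}N_r(h_k)\le C_\alpha\, r2^{r/4}+C2^{(3-\alpha)r/4}\sum_{k\le J}\tilde\varepsilon_k .
\]
Multiply by $2^{-r/2}$ and sum over $r$. By \eqref{E:haar} and \eqref{E:rearr},
\[
\sum_{k\le J}\varepsilon_k\le C_\alpha+C2^{-\alpha/4}\sum_{k\le J}\tilde\varepsilon_k\le C_\alpha+C2^{-\alpha/4}\Big(\Vert\zeta\Vert_2+\sum_{k\le J}\varepsilon_k\Big).
\]
Choosing $\alpha$ with $C2^{-\alpha/4}\le1/2$ bounds the left side independently of $J$.
\end{proof}

\subsection*{Moments and characteristic functions}

\begin{lemma}\label{L:moments}
There is $\sigma\ge0$ with $\E g(0,n)^2=\sigma^2n+O(1)$. Moreover, $\E g(0,n)^3=O(n)$.
\end{lemma}

\begin{proof}
Write $m_j(n)=\E g(0,n)^j$, and let $U=g(-n,0)$, $V=g(0,n')$, $\zeta'=\zeta(-n,n')$. Then $U$ and $V$ are independent and centered, and $\E_{-n,0}\zeta'=\E_{0,n'}\zeta'=0$. So $m_2(n+n')-m_2(n)-m_2(n')=\E\zeta'^2$ is bounded, which gives the first claim. Similarly, by \eqref{E:burk},
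\begin{equation}\label{E:third}
m_3(n+n')=m_3(n)+m_3(n')+6\,\E[UV\zeta']+O(\sqrt{n+n'}).
\end{equation}
Take $n=n'=2^k$. For $s\le k$, the part of $\zeta'$ with $2^s\le j-i<2^{s+1}$ has norm at most $\varepsilon_s$. It depends only on the letters in $[-l,l)$, where $l=\min\{2^{s+1},2^k\}$. Since $\E_{-l,l}(UV)=g(-l,0)g(0,l)$ has norm $O(2^s)$, we get
\[
\left|\frac{m_3(2^{k+1})}{2^{k+1}}-\frac{m_3(2^k)}{2^k}\right|\le C\sum_{s\le k}2^{s-k}\varepsilon_s+C2^{-k/2}.
\]
This is summable in $k$ by Proposition \ref{P:sum}, so $m_3(2^k)=O(2^k)$. In general, \eqref{E:third} gives $m_3(n+n')=m_3(n)+m_3(n')+O(n+n')$, and we conclude by adding up the binary digits of $n$ in increasing order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
The sequence $\E f(0,n)$ is additive up to a bounded error, so it equals $nL+O(1)$ for some $L$. Let $\varphi_n$ be the characteristic function of $g(0,n)$, and put $\eta_n(t)=e^{-\sigma^2nt^2/2}$ and $e_n=|\varphi_n-\eta_n|$. By Lemma \ref{L:harmonic}(2), it is enough to prove $e_n(t)\le C|t|$. If $\sigma=0$ this follows from Lemma \ref{L:moments}, so assume $\sigma>0$. For $n\ge2$ let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$; both lie in $[n/3,2n/3]$.

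Choose $c_0>0$ so that $|\varphi_n-1|\le1/4$ on $I_n=\{t: nt^2\le c_0^2\}$ for all $n$, and let $\psi_n=\log\varphi_n$ there. The variables $g(0,n)/\sqrt n$ and $(g(0,n_1)+g(n_1,n))/\sqrt n$ are bounded in every $L^p$, and differ by $O(n^{-1/2})$ in every $L^p$. On $[-c_0,c_0]$ their characteristic functions are bounded away from zero, and their derivatives of orders $0$ to $4$ are bounded and differ by $O(n^{-1/2})$. Taking logarithms and rescaling,
\[
|\psi_n^{(4)}-\psi_{n_1}^{(4)}-\psi_{n_2}^{(4)}|\le Cn^{3/2}\quad\text{on }I_n .
\]
As $n_1^{3/2}+n_2^{3/2}\le\sqrt{2/3}\,n^{3/2}$, induction gives $\psi_n^{(4)}=O(n^{3/2})$ on $I_n$. Taylor's formula and Lemma \ref{L:moments} then yield
\begin{equation}\label{E:low}
e_n(t)\le|\psi_n(t)+\sigma^2nt^2/2|\le C(t^2+n|t|^3+n^{3/2}t^4)\le C|t|\qquad(t\in I_n).
\end{equation}

To reach larger $n$, fix $0<|t|\le c_0$ and let $E_j=\max\{e_n(t):nt^2\le c_0^2(3/2)^j\}$. We have $|\varphi_n-\varphi_{n_1}\varphi_{n_2}|\le C_1|t|$ with $C_1=\E Y^*$. Therefore
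\[
E_{j+1}\le\max\{E_j,\ C_1|t|+(2\beta_j+E_j)E_j\},\qquad\beta_j=\exp\big(-\sigma^2c_0^2(3/2)^j/6\big).
\]
Choose $j_0$, independent of $t$, with $\beta_{j_0}\le1/8$. By \eqref{E:low} and the bound $E_j\le2$, there is $K_1\ge2C_1$ independent of $t$ with $E_{j_0}\le K_1|t|$. If $K_1|t|\le1/4$, the recursion gives $E_j\le K_1|t|$ for all $j\ge j_0$. For $|t|$ bounded away from zero, the required estimate follows from $e_n\le2$.
\end{proof}

\section{Displacement along a Markov chain}

\subsection*{Admissible chains}
Consider a finite directed graph, with multiple edges allowed. Each edge has a label in a countable group $G$ acting on $X$ and a positive probability, and the probabilities of the edges leaving any vertex add up to $1$. We call the resulting Markov chain \emph{admissible} if every ordered pair of vertices, equal or not, is joined by an edge, and the loops at some vertex $v_*$ spell two independent loxodromic elements.

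Let $w_n$ be the product of the first $n$ labels, let $p_n=w_no$, and let $B$ be the largest displacement of $o$ by a label. Write $\PP_u$ for the law of the chain started at $u$. The \emph{bridge} $\PP^n_{uv}$ is the law of its first $n$ steps, conditioned on ending at $v$. By admissibility $\PP^n_{uv}\le C\,\PP_u$, while $\PP_u$ is a mixture of bridges.

We will often use two other properties of bridges. Given the edges outside a time interval, the path inside it is a bridge. Also, a bridge read backwards with inverted labels is a bridge of the time reversed chain, which is again admissible.

\subsection*{Gromov products}
We use the ``walking-away'' theorem of Boulanger--Mathieu--Sert--Sisto \cite[Section 2]{BMSS}. Let $(Z_m)$ be a random walk on $G$ whose step has a finite exponential moment in $X$, and whose support generates a semigroup containing two independent loxodromics. The theorem provides $\epsilon_0>0$ such that
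\begin{equation}\label{E:walk}
\PP\big(d(y,Z_mo)-d(y,o)\le\epsilon_0m\big)\le Ce^{-cm}\qquad\text{for all }y\in X,\ m\ge1 .
\end{equation}
The next lemma transfers this estimate, and a consequence also found in \cite{BMSS}, to bridges.

\begin{lemma}\label{L:dev}
For an admissible chain there is $\epsilon>0$ such that for all $u,v,n$, all $y\in X$ and all $r\ge0$,
\[
\PP^n_{uv}\big(d(y,w_no)-d(y,o)<\epsilon n\big)\le Ce^{-cn},\qquad \PP^n_{uv}\big((y,w_n^{\pm1}o)_o\ge r\big)\le Ce^{-cr}.
\]
\end{lemma}

\begin{proof}
By time reversal it is enough to consider $w_n$, and we may work with $\PP_u$. The loops between successive visits to $v_*$ define a random walk satisfying \eqref{E:walk}, independent of the path before the first visit. There is $c_1>0$ such that, for each fixed $\kappa>0$, the following holds outside an event of exponentially small probability: the chain completes at least $c_1n$ loops by time $n$, and it visits $v_*$ during both the first and the last $\kappa n$ steps. Condition on the path before the first visit and sum \eqref{E:walk} over $m\ge c_1n$. Outside another such event we get $d(y,p_n)-d(y,o)\ge(\epsilon_0c_1-2B\kappa)n$. Taking $\kappa$ small proves the first estimate.

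Apply it both to $y$ and to $o$. With probability at least $1-Ce^{-ck}$, we have $d(p_j,[o,y])\ge(o,y)_{p_j}\ge\epsilon j$ for all $j\ge k$. If $k$ is large and $n\ge k$, Lemma \ref{L:polygon} then gives $d([p_k,p_n],[o,y])\ge3\epsilon k/4$. The point of $[o,y]$ at distance $(y,p_n)_o$ from $o$ is within $O(\delta)$ of $[o,p_n]$, and hence of $[o,p_k]\cup[p_k,p_n]$. It must therefore be within $O(\delta)$ of $[o,p_k]$, so $(y,p_n)_o\le Bk+O(\delta)$. This bound is trivial for $n<k$, and the second estimate follows.
\end{proof}

\subsection*{Independent letters}
Following Doeblin's coupling, we drive the chain by independent letters. A letter $\xi_i$ consists of one outgoing edge at every vertex, chosen independently with the given probabilities. A path which is at $u$ at time $i$ follows the edge of $\xi_i$ at $u$. A letter is a \emph{reset} if all its edges end at $v_*$; resets have positive probability. Let $f(a,b)$ be the displacement, between times $a$ and $b$, of the path which starts at $v_*$ at time $a$.

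\begin{lemma}\label{L:aa}
The function $f$ is almost additive.
\end{lemma}

\begin{proof}
Any path determines a sequence of orbit points $p_i$, up to translation by $G$. Call $j\ge1$ \emph{bad} if one of the following holds:
\begin{itemize}
\item none of $\xi_0,\dots,\xi_{j-1}$ is a reset;
\item the path from some vertex at time $0$ has $d(p_0,p_j)<\epsilon j$;
\item the path from some vertex at time $-j$ has $d(p_{-j},p_0)<\epsilon j$ or $(p_{-j},p_j)_{p_0}>\epsilon j/2$.
\end{itemize}
This event depends only on the letters in $[-j,j)$. By Lemma \ref{L:dev}, applied after conditioning on the past in the last case, it has probability at most $Ce^{-cj}$. Let $k$ be a large constant plus the largest bad index (or $0$ if there is none). Then $k$ has all moments. Ignoring bad indices greater than $l$ changes $k$ by $O(e^{-cl})$ in $L^2$, so $[k]_0<\infty$.

Let $a\le0\le b$, and consider the path from $v_*$ at time $a$. We have
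\[
f(a,b)-f(a,0)-f(0,b)=-2(p_a,p_b)_{p_0}+\big(d(p_0,p_b)-f(0,b)\big).
\]
The last bracket is at most $2Bk$ in absolute value, since the two paths involved agree from time $k$ on. If $a>-k$ or $b<k$, the Gromov product is at most $Bk$. Otherwise, Lemma \ref{L:polygon} with $A=\{p_0\}$ shows that $(p_k,p_b)_{p_0}$ and $(p_{-k},p_a)_{p_0}$ are at least $3\epsilon k/4-\delta$. Then \eqref{E:stable} gives $(p_a,p_b)_{p_0}\le\epsilon k/2+2\delta$. So we may take $Y=Ck$.
\end{proof}

We call the constants $L$ and $\sigma^2$ given by Theorem \ref{T:char} the \emph{drift} and \emph{variance} of the chain.

\begin{proposition}\label{P:bridge}
There is $K$ with the following property. Let $y,y'$ lie within $Bn$ of $o$, and put $Z=d(y,w_ny')-d(o,y)-d(o,y')-nL$. Under any bridge $\PP^n_{uv}$,
\[
|\E Z|\le K,\qquad|\E e^{itZ}-e^{-\sigma^2nt^2/2}|\le K|t|\quad\text{for all }t\in\R .
\]
\end{proposition}

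\begin{proof}
By Theorem \ref{T:char}, it is enough to couple $Z+nL$ with $f(0,n)$ so that the difference is bounded in $L^1$. By Lemma \ref{L:dev}, outside an event of probability $Ce^{-cn}$ we may apply \eqref{E:four} with $(x,p,q,z)=(y,o,p_n,w_ny')$. This gives
\[
Z+nL=d(o,p_n)-2(y,w_no)_o-2(y',w_n^{-1}o)_o+O(\delta).
\]
Both Gromov products have bounded mean, and $Z=O(n)$ always. So $Z+nL-d(o,p_n)$ is bounded in $L^1$.

Realize the bridge by conditioning the letters on the event that the path from $u$ ends at $v$. Let $n-J$ be the index of the last reset among $\xi_0,\dots,\xi_{n-1}$, with $J=n$ if there is none. Since the conditioning event has probability bounded below, $J$ has bounded mean. The event that $J=j$ and the path ends at $v$ depends only on the last $j$ letters. Replacing the last $J$ letters by fresh ones therefore produces an unconditioned sequence, and changes $d(o,p_n)$ by at most $2BJ$. Finally, moving the starting vertex from $u$ to $v_*$ affects the path only until the first reset. This too changes the displacement by a bounded amount in $L^1$.
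\end{proof}

\section{The Berry--Esseen theorem for bridges}

Fix an admissible chain with drift $L$ and variance $\sigma^2>0$. This section is devoted to the following estimate.

\begin{theorem}\label{T:bridge}
Let $h,h'\in G$ satisfy $r:=d(o,ho)+d(o,h'o)\le n^{1/8}$, and let $F$ be either $d(o,hw_nh'o)$ or $\tau(hw_nh')$. Then for all vertices $u,v$,
\[
\sup_x\left|\PP^n_{uv}\left(\frac{F-nL}{\sigma\sqrt n}\le x\right)-\Phi(x)\right|\le\frac{C(1+r)}{\sqrt n}.
\]
\end{theorem}

We may assume that $n$ is large. Put $\ell=\lfloor n^{1/4}\rfloor$ and $m=\lfloor(n-4\ell)/3\rfloor$, so that $n/4\le m<n$. For $0\le i\le3$ let $a_i=i(\ell+m)$, and let $b_i=a_i+\ell$, except that $b_3=n$. We call the four portions $[a_i,b_i]$ of the path the \emph{spacers}. Their lengths lie between $\ell$ and $\ell+2$. Set
\[
D_i=d(p_{a_i},p_{b_i}),\qquad Z_i=d(p_{a_{i-1}},p_{b_i})-D_{i-1}-D_i-mL .
\]
Given the edges of the spacers, $Z_1,Z_2,Z_3$ are independent, and each has the form considered in Proposition \ref{P:bridge} for a bridge of length $m$. Their conditional characteristic functions $\varphi_i$ therefore satisfy
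\begin{equation}\label{E:phi}
|\varphi_i(t)-\eta(t)|\le K|t|,\qquad\text{where }\eta(t)=e^{-\sigma^2mt^2/2}.
\end{equation}

\begin{lemma}\label{L:split}
Let $F=d(y,w_ny')$ with $y,y'\in X$ arbitrary and $r=d(o,y)+d(o,y')$, or let $F=\tau(w_nh)$ with $r=d(o,ho)\le n^{1/8}$. There is a function $W$ of the spacers such that $|W|\le C(\ell+r)$, $|\E W|\le C(1+r)$, and
\[
\PP^n_{uv}\big(|F-nL-W-Z_1-Z_2-Z_3|>C_2\big)\le Ce^{-c\ell}.
\]
Here $C_2$ depends only on $\delta$, and no constant depends on $y,y'$ or $h$.
\end{lemma}

\begin{proof}
In the first case, put $z=w_ny'$, $x_0=y$, and $x_i=p_{a_{i-1}}$ for $i\ge1$. Condition on the edges outside the $i$th spacer and apply Lemma \ref{L:dev} to that spacer. Outside an event of probability $Ce^{-c\ell}$, we find that for all $i$
\[
D_i\ge\epsilon\ell,\qquad(x_i,p_{b_i})_{p_{a_i}}\le\epsilon\ell/4,\qquad(p_{a_i},z)_{p_{b_i}}\le\epsilon\ell/4 .
\]
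Then \eqref{E:four} gives $d(x_i,z)=d(x_i,p_{b_i})-D_i+d(p_{a_i},z)+O(\delta)$. Adding these four equations gives the required decomposition, with
\[
W=d(y,p_{b_0})+D_1+D_2+d(p_{a_3},z)-(n-3m)L .
\]
This depends only on the spacers, and it is within $r$ of $\sum_i(D_i-(b_i-a_i)L)$. Each summand is $O(\ell)$ and has bounded expectation by Proposition \ref{P:bridge}.

In the second case, let $g=w_nh$, and apply the first case to $d(o,go)$. The points $x_+=p_{b_0}$ and $x_-=g^{-1}p_{a_3}$ depend only on the first and the last spacer, respectively. So $(x_+,x_-)_o$, which is at most $B\ell$, has an exponential tail by Lemma \ref{L:dev}. By the same lemma, outside an event of probability $Ce^{-c\ell}$ we have $(x_+,x_-)_o\le\epsilon\ell/4$, $d(o,go)\ge\epsilon n-r$, and
\begin{align*}
(x_+,go)_o&=D_0-(o,go)_{p_{b_0}}\ge3\epsilon\ell/4,\\
(x_-,g^{-1}o)_o&=(p_{a_3},o)_{go}\ge D_3-(o,p_n)_{p_{a_3}}-r\ge3\epsilon\ell/4-r .
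\end{align*}
Since $r=o(\ell)$, \eqref{E:stable} and \eqref{E:tau} give $\tau(g)=d(o,go)-2(x_+,x_-)_o+O(\delta)$. It remains to subtract $2(x_+,x_-)_o$ from $W$.
\end{proof}

From now on, fix $t_0=\min\{1/(2C_2),\,1/(8C_0^2K)\}$.

\begin{lemma}\label{L:L2}
For every value of the spacers, $\int_{-t_0}^{t_0}|\varphi_i|^2\,dt\le C/\sqrt n$.
\end{lemma}

\begin{proof}
Let $Q_n$ be the supremum of $Q(d(y,w_ny'))$ over all $y,y'\in X$ and all bridges of length $n$. By \eqref{E:conc}, the integral in question is at most $C_0t_0Q_m$, so it suffices to show $Q_n=O(n^{-1/2})$. By \eqref{E:phi} and the Cauchy--Schwarz inequality,
\[
\int_{-t_0}^{t_0}|\varphi_1\varphi_2\varphi_3|\,dt\le\int_\R\eta\,dt+Kt_0\int_{-t_0}^{t_0}|\varphi_2\varphi_3|\,dt\le\frac C{\sqrt n}+C_0Kt_0^2\,Q_m .
\]
The $C_2$--neighborhood of an interval of length $1/t_0$ is covered by two such intervals. Using Lemma \ref{L:split}, and then \eqref{E:conc} conditionally on the spacers, we obtain
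\[
Q_n\le Ce^{-c\ell}+\frac C{\sqrt n}+2C_0^2Kt_0\,Q_m\le\frac C{\sqrt n}+\frac{Q_m}4 .
\]
Thus $\sqrt n\,Q_n\le C+\frac12\sqrt m\,Q_m$ for all large $n$, and $\sqrt n\,Q_n$ is bounded by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bridge}]
Lemma \ref{L:split} applies, because $d(o,hw_nh'o)=d(h^{-1}o,w_nh'o)$ and $\tau(hw_nh')=\tau(w_nh'h)$. By \eqref{E:phi},
\[
\frac{|\varphi_1\varphi_2\varphi_3-\eta^3|}{|t|}\le K\big(|\varphi_2\varphi_3|+\eta|\varphi_3|+\eta^2\big).
\]
By Lemma \ref{L:L2}, the right side has integral $O(n^{-1/2})$ over $[-t_0,t_0]$. So \eqref{E:smooth} shows that the conditional distribution function of $Z_1+Z_2+Z_3$ is uniformly within $O(n^{-1/2})$ of $\Phi(\,\cdot\,/\sigma\sqrt{3m})$. Hence
\[
\PP^n_{uv}(F\le nL+x\sigma\sqrt n)=\E\,\Phi\left(x\sqrt{\frac n{3m}}-\frac W{\sigma\sqrt{3m}}\right)+O(n^{-1/2}).
\]
By Taylor's formula, removing the term containing $W$ changes the expectation by at most $C|\E W|/\sqrt n+C\,\E W^2/n\le C(1+r)/\sqrt n$. Finally, $\Phi(x\sqrt{n/3m})-\Phi(x)=O(\ell/n)$ uniformly in $x$.
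\end{proof}

\section{Counting conjugacy classes}

\subsection*{Thick graphs}
Let $\Gamma$ be a finite directed graph with edges labelled by $S$, and let $\ev(\omega)\in G$ be the element spelled by a path $\omega$. A strongly connected component is \emph{maximal} if its adjacency matrix has spectral radius $\lambda$. Adapting the terminology of \cite{GTT2}, we say that $\Gamma$ is \emph{thick} if:
\begin{enumerate}
\item[(i)] every path spells a geodesic word, and $\ev$ has fibers of bounded size;
\item[(ii)] for each vertex $v$ of a maximal component, there is a finite set $\mathcal B\subset G$ with $G=\mathcal B\cdot\ev(\text{loops at }v)\cdot\mathcal B$.
\end{enumerate}
We use the following known facts.
\begin{itemize}
\item $\#S_n\asymp\lambda^n$ \cite{Coo}.
\item There is a thick graph $\Gamma_0$, namely Cannon's automaton, with a vertex $v_0$ from which all vertices are accessible, such that $\ev$ is a bijection from paths starting at $v_0$ to $G$ \cite{GTT2}. (The fibers in (i) are bounded because $\ev$ is injective on paths starting at any one vertex.)
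\item Condition (ii) implies that the loops at $v$ spell two independent loxodromics for any nonelementary action \cite[Section 2.1]{GTT2}.
\item For a nonelementary, nondegenerate action, there are $L,\sigma>0$ such that, for $g$ uniform in $S_n$, the law of $(d(o,go)-nL)/\sigma\sqrt n$ tends to the standard Gaussian \cite[Theorem 1.1]{GTT2}.
\end{itemize}
These $L$ and $\sigma$ will be the constants of Theorem \ref{T:main}. Let $F(g)$ denote either $\tau(g)$ or $d(o,go)$, and put
\[
\chi_{n,x}(g)=\mathbf 1\{F(g)\le nL+x\sigma\sqrt n\}-\Phi(x).
\]
If $\theta$ is a function on vertices and $\omega$ is a path of length $n$, let $\theta(\omega)$ be the average of $\theta$ over the first $n$ vertices of $\omega$.

\begin{proposition}\label{P:weighted}
Let $\Gamma$ be thick, and let $\theta$ be a positive function on its vertices. Then, summing over the paths of length $n$ between any two given vertices,
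\[
\sup_x\left|\sum_\omega\frac{\chi_{n,x}(\ev(\omega))}{\theta(\omega)}\right|\le\frac{C\lambda^n}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
Choose a large common multiple $q$ of the periods of the maximal components. Let $\cC$ be such a component, with positive right eigenvector $(r_v)$. On a cyclic class of $\cC$, consider the chain whose edges are the paths of length $q$, an edge from $u$ to $v$ having probability $\lambda^{-q}r_v/r_u$. This chain is admissible, and its bridges are uniform measures on paths.

We claim that its drift $qL'$ and variance $q\sigma'^2$ satisfy $L'=L$ and $\sigma'=\sigma$. By Proposition \ref{P:bridge}, under $\PP_u$ the law of $(d(o,w_ko)-kqL')/\sqrt{kq}$ tends to a centered Gaussian of variance $\sigma'^2$, possibly zero. By (i), the law of $w_k$ is at most $C$ times the uniform measure on $S_{kq}$. This forces $L'=L$, and comparing the tails of the two limits gives $\sigma'\le\sigma$. By (ii), every $g\in S_n$ can be written as $bwb'$, where $b,b'$ lie in a fixed finite set and $w$ is spelled by $k$ steps of the chain from $u$. By (i), $|kq-n|\le C$. Each such path has probability at least $c\lambda^{-n}$, so
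\[
\frac{\#\{g\in S_n:|d(o,go)-nL|>x\sqrt n\}}{\#S_n}\le C\sum_{|kq-n|\le C}\PP_u\big(|d(o,w_ko)-nL|>x\sqrt n-C\big).
\]
Letting $n\to\infty$ and then $x\to\infty$ gives $\sigma\le\sigma'$, proving the claim.

We now decompose paths as in \cite{CF}. By (i), there are $O(\lambda^n)$ paths of length at most $n$. So no path meets two maximal components, for otherwise there would be at least $cn\lambda^n$. If $\omega$ meets a maximal component $\cC$, write $\omega=\alpha\omega'\beta$. Here $\alpha$ ends at the first vertex in $\cC$, and $\omega'$ is the longest continuation within $\cC$ whose length is divisible by $q$. For some $\lambda_1<\lambda$, there are $O(\lambda_1^j)$ possible pairs $(\alpha,\beta)$ of total length $j$, and $O(\lambda_1^n)$ paths of length $n$ which meet no maximal component. Given $(\alpha,\beta)$, the middle part $\omega'$ runs over all the $O(\lambda^{n-j})$ paths of length $n-j$ between two fixed vertices. We may therefore discard the paths meeting no maximal component, and those with $j>n^{1/9}$.

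Fix $(\alpha,\beta)$ with $j\le n^{1/9}$, and choose $\omega'$ uniformly. Theorem \ref{T:bridge} gives
\[
|\E\chi_{n,x}(\ev(\omega))|\le C(1+j)/\sqrt n,
\]
since changing the normalization from $n-j$ to $n$ costs $O(j/\sqrt n)$. Let $\theta_\cC$ be the mean of $\theta$ for the Parry measure of $\cC$. A centered additive functional of a finite irreducible Markov chain has second moment $O(n)$, and our bridges have bounded density with respect to the chain. Since $\theta$ is bounded below,
\[
\E\,|\theta(\omega)^{-1}-\theta_\cC^{-1}|\le C\,\E|\theta(\omega)-\theta_\cC|\le C(1+j)/\sqrt n .
\]
So the remaining paths contribute at most $C\sum_j\lambda_1^j\lambda^{n-j}(1+j)/\sqrt n\le C\lambda^n/\sqrt n$.
\end{proof}

\subsection*{Coding for shortest representatives}
For standard generators of surface groups, \cite{GTT1} uses a graph whose cycles correspond to conjugacy classes. For general $(G,S)$ we instead list all shortest representatives and divide by their number. Call $g\in G$ \emph{minimal} if it is a shortest element of its conjugacy class, and let $m(g)$ be the number of minimal elements in that class.

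\begin{lemma}\label{L:code}
There is a thick graph $\Gamma$, with sets of initial and terminal vertices and a positive function $\theta$ on its vertices, such that:
\begin{enumerate}
\item $\ev$ is a bijection from the paths joining an initial vertex to a terminal vertex onto the minimal elements of $G$;
\item $m(\ev(\omega))=n\,\theta(\omega)$ for all but $O(n\lambda^{n/2})$ of these paths $\omega$ of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a word minimal if it is a geodesic word for a minimal element. We first find a formula for $m(g)$, and then show that a finite graph can evaluate it.

\emph{Step 1: the axis.} Let $w$ be a minimal word of large length $n$, spelling $g$. Its cyclic permutations $w^{(0)},\dots,w^{(n-1)}$ are minimal. So the path $(x_i)_{i\in\Z}$ in the Cayley graph with $x_0=1$ and label $\cdots www\cdots$ is an $n$--local geodesic, and hence a uniform quasigeodesic \cite[III.H.1.13]{BH}. We call it the axis of $w$. Let
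\[
\Min(g)=\{h\in G:|h^{-1}gh|=n\}.
\]
If $h\in\Min(g)$, then translating by $h$ the axis of a geodesic word for $h^{-1}gh$ gives a $g$--invariant uniform quasigeodesic through $h$. Thus $\Min(g)$ lies within a uniform distance $\kappa$ of the axis of $w$. Let $N(h)$ be the number of $i\in\Z$ with $|x_i^{-1}h|\le\kappa$. Counting pairs $(i,h)$ modulo $\langle g\rangle$ gives
\begin{equation}\label{E:min}
\#\big(\langle g\rangle\backslash\Min(g)\big)=\sum_{i=0}^{n-1}\theta_0(w^{(i)}),\qquad\text{where}\quad\theta_0(w)=\sum_{b\in\Min(g),\ |b|\le\kappa}\frac1{N(b)} .
\end{equation}
The centralizer $Z(g)$ acts freely on $\Min(g)$ with $m(g)$ orbits. So the left side of \eqref{E:min} equals $m(g)\,[Z(g):\langle g\rangle]$. In particular, this index is $O(n)$.

\emph{Step 2: the centralizer.} Let $\ell_S(h)=\lim|h^j|/j$. There is a uniform $\kappa'$ such that
\begin{equation}\label{E:central}
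|h|\le\ell_S(h)+\kappa'\qquad\text{for all }h\in Z(g).
\end{equation}
Indeed, let $\mathsf a$ be a geodesic line at uniformly bounded distance from the axis, with $\mathsf a(0)$ near $1$. Since $h$ fixes both ends of $\mathsf a$, there is $t$ such that $h\mathsf a(s)$ is uniformly close to $\mathsf a(s+t)$ for all $s$. Then $|h|\le|t|+C$, and iterating gives $\ell_S(h)\ge|t|-C$.

As $\langle g\rangle$ is central of finite index in $Z(g)$, there is a surjection $Z(g)\to\Z$ with finite kernel $E$, sending $g$ to some $k\ge1$. The index is $k\,\#E$, and elements of $E$ have length at most $\kappa'$ by \eqref{E:central}. If $k\ge2$, then $g=h^ke$ with $h\in Z(g)$ and $e\in E$. Here $\ell_S(h)=\ell_S(g)/k\le n/2$, so $|h|\le n/2+\kappa'$. Since $k=O(n)$, there are only $O(n\lambda^{n/2})$ such $g$. These are the exceptions in (2).

If $k=1$, every $h\in Z(g)\setminus E$ has $|h|\ge\ell_S(g)\ge n-\kappa'>\kappa'$. So the index equals
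\[
z(w):=\#\{b\in Z(g):|b|\le\kappa'\}.
\]
The same holds for each $w^{(i)}$, because $k$ and the index are conjugacy invariants. Putting $\theta_1=\theta_0/z$, we obtain
\begin{equation}\label{E:mult}
m(g)=\sum_{i=0}^{n-1}\theta_1(w^{(i)}).
\end{equation}
Set $\theta_1=1$ on words which are short or not minimal. Then $\theta_1$ is positive and takes finitely many values.

\emph{Step 3: the graph.} The minimal words form a regular language, by Ciobanu--Hermiller--Holt--Rees \cite[Section 3]{CHHR}. For fixed $b$, the condition $b\in\Min(g)$ says that $wb=bw'$ in $G$ for some word $w'$ of the same length as $w$. The condition $b\in Z(g)$ says that $wb=bw$. The two geodesics in such a relation fellow travel synchronously, so a finite automaton recording their word differences checks either condition. Moreover, for $|b|\le\kappa$ the number $N(b)$ depends only on $b$ and on boundedly many letters at the two ends of $w$. Hence each level set of $\theta_1$ is regular. It follows that there is a homomorphism $\pi$ from the free monoid on $S$ onto a finite monoid $P$, such that $\pi(w)$ determines both $\theta_1(w)$ and whether $w$ is minimal.

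We let a vertex record both the past and the future of a word, as in Sch\"utzenberger's bimachines. The vertices of $\Gamma$ are triples $(v,y,y')$ with $v$ a vertex of $\Gamma_0$ and $y,y'\in P$. For each edge $v\to v'$ of $\Gamma_0$ with label $s$, and all $y,y'\in P$, there is an edge
\[
(v,\,y,\,\pi(s)y')\longrightarrow(v',\,y\pi(s),\,y')
\]
with label $s$. The initial vertices are the $(v_0,1,\pi(w))$ with $w$ minimal. The terminal vertices are those with last coordinate $1$. A path from $v_0$ in $\Gamma_0$ lifts to a path from an initial to a terminal vertex exactly when its label $w$ is minimal. The lift is then unique: at time $i$, its coordinates $y$ and $y'$ are the images of the first $i$ letters of $w$ and of the remaining ones. Since $y'y=\pi(w^{(i)})$, the number $\theta_1(w^{(i)})$ is a function $\theta$ of that vertex. This proves (1), and (2) follows from \eqref{E:mult}.

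It remains to check thickness. A path in $\Gamma_0$ has at most $(\#P)^2$ lifts, which gives (i). For the same reason, a maximal component $\cC$ of $\Gamma$ projects into a maximal component $\cC_0$ of $\Gamma_0$. The paths in $\cC_0$ which avoid a given subpath have growth rate less than $\lambda$ \cite[Corollary 4.4.9]{LM}, so every path in $\cC_0$ lifts to $\cC$. A lift can be completed to a loop at any given vertex of $\cC$ by adding paths of bounded length at its ends. Thus (ii) passes from $\Gamma_0$ to $\Gamma$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $F=\tau$. Summing over the paths of length $n$ in Lemma \ref{L:code},
\[
\sum_{\gamma\in\cF_n}\chi_{n,x}(\gamma)=\sum_\omega\frac{\chi_{n,x}(\ev(\omega))}{m(\ev(\omega))}=\frac1n\sum_\omega\frac{\chi_{n,x}(\ev(\omega))}{\theta(\omega)}+O(n\lambda^{n/2}).
\]
Proposition \ref{P:weighted} now gives \eqref{E:count}.

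Next we estimate $\#\cF_n$; compare \cite{CK,GY}. The same identity with $1$ in place of $\chi_{n,x}$ gives $\#\cF_n\le C\lambda^n/n$. Let $p$ be the period of a maximal component of $\Gamma_0$. For large $n$ divisible by $p$, there are at least $c\lambda^n$ loops of length $n$ at a vertex of this component. They spell distinct elements, which are minimal because all powers of the loops are geodesic. So the identity also gives $\#\cF_n\ge c\lambda^n/n$ for these $n$, and dividing \eqref{E:count} by $\#\cF_n$ proves (b). For standard generators of free and surface groups, \cite[Section 3]{GTT1} shows that $\#\cF_n\sim\lambda_0^n/n$ for some $\lambda_0$, with no restriction on $n$. Our bounds force $\lambda_0=\lambda$, so (b) holds with $p=1$.

For (a), there are at least $c\lambda^n/n$ classes of length at most $n$, and those of length less than $n/2$ are negligible. For $n/2\le k\le n$, apply \eqref{E:count} to $\cF_k$ at the point $x_k$ defined by $kL+x_k\sigma\sqrt k=nL+x\sigma\sqrt n$. We have $|\Phi(x_k)-\Phi(x)|\le C(n-k)/\sqrt n$. The total error is therefore at most
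\[
C\sum_{k\le n}(1+n-k)\,\lambda^kn^{-3/2}\le C\lambda^nn^{-3/2},
\]
which proves (a).
\end{proof}

\section{Generalizations}

Hyperbolicity of $G$ was used only to produce the graphs and the growth estimate. So the same proof gives the optimal rate in the main theorem of \cite{GTT2}, whose hypothesis is the existence of a \emph{thick bicombing}. This is a biautomatic graph with the properties of $\Gamma_0$ listed above. The proof also applies to random walks.

\begin{theorem}\label{T:general}
In each of the following cases there is a constant $L$ such that
\[
\sup_x\big|\PP(F(g_n)\le nL+x\sigma\sqrt n)-\Phi(x)\big|=O(n^{-1/2}),
\]
provided the variance $\sigma^2$ in the central limit theorem for $F(g_n)$ is positive.
\begin{enumerate}
\item The group $G$ has a thick bicombing for $S$ and acts nonelementarily on $X$, the element $g_n$ is uniform in $S_n$, and $F$ is displacement or translation length.
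\item The sequence $(g_n)$ is a finitely supported random walk by isometries of $X$, whose support generates a semigroup containing two independent loxodromics, and $F$ is displacement or translation length.
\item The sequence $(g_n)$ is a finitely supported random walk on any group, and $F$ is any quasimorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the adjacency matrix is almost semisimple \cite[Section 2.1]{GTT2}, so $\#S_n\le C\lambda^n$, while $\#S_n\ge\lambda^n$ by submultiplicativity. The other facts quoted from \cite{GTT2} are proved there in this generality. So Proposition \ref{P:weighted} applies, with $\theta=1$, to paths starting at $v_0$.

Case (2) is Theorem \ref{T:bridge} for a graph with one vertex.

In (3), Theorem \ref{T:char} applies with $Y$ constant. Moreover, $F(g_n)$ is within a bounded distance of a sum of three independent copies of $F(g_{\lfloor n/3\rfloor})$. This replaces Lemma \ref{L:split} in the proofs of Lemma \ref{L:L2} and Theorem \ref{T:bridge}.
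\end{proof}

By \cite{GTT2}, case (1) includes:
\begin{itemize}
\item nonelementary hyperbolic groups, with any finite generating set;
\item fundamental groups of geometrically finite hyperbolic manifolds, with suitable generating sets;
\item right-angled Artin and Coxeter groups which are not direct products, with their vertex generators.
\end{itemize}

\end{document}
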